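\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\sX}{\mathsf X}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\sharp$\medskip}

\begin{document}

\title{Random Periodic Solutions of Autonomous Nonlocal Equations\\
via Local Time Shifts and a Differential Harnack Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the periodic orbit of an autonomous nonlocal parabolic equation on $\Z^d$
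survives a small additive white noise acting independently at every site. The perturbed
equation has an adapted random periodic solution, with a period of its own, which attracts
spatially constant initial data with an asymptotic phase. In particular the law of the
solution oscillates forever. The interaction is monotone, saturating and summable, and decays
like $|x|^{-d-\alpha}$ with $\alpha<1$. No continuous symmetry, Gibbs measure or mean-field
limit is used. The result covers long-range driven Frenkel--Kontorova models at every
temperature when the drive is large. On $\Z$ the range $\alpha<1$ is sharp. The main tool is a
bound on the Hessian of the transition semigroup by its gradient, uniform in time, volume and
configuration. It is proved by shifting the time of each site separately.
\end{abstract}

\section{Introduction}

A stable periodic orbit restores every small displacement except a displacement along the
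orbit. When noise is added, these displacements accumulate, and a single noisy oscillator
eventually forgets its phase. A basic problem in stochastic dynamics is whether infinitely many
coupled oscillators can remember their phase forever, without an external clock.

The pathwise notion of periodicity suited to this problem is the random periodic solution of
Zhao and Zheng \cite{ZZ}, Feng, Zhao and Zhou \cite{FZZ}, and Feng and Zhao \cite{FZ}. For its
relation with periodic measures see \cite{FZ2}, and for periodic measures on infinite lattices
see Lu and Zhao \cite{LZ}. The paper \cite{FZ} starts from the following question. Suppose that
an autonomous evolution equation $\dot u=Au+f(u)$ has a periodic solution $z$. Does
\begin{equation}\label{question}
du=(Au+f(u))\,dt+g(u)\,dW
\end{equation}
have a random periodic solution? The method of \cite{FZZ,FZ} concerns equations with
time-periodic coefficients and a hyperbolic linear part, and the period is given in advance.
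A non-constant periodic orbit of an autonomous equation is never hyperbolic in this sense,
because $\dot z$ is a periodic solution of the linearized equation. To follow such an orbit one
has to control the neutral direction for all time, and to find the period.

Physicists have predicted that collective oscillations survive noise when the phase, viewed as
a growing interface, stays smooth; see Bennett et al.\ \cite{BGHJM}, Grinstein et al.\
\cite{GMSB}, and Balents and Fisher \cite{BF}. The rigorous results on nonlinear systems known
to us are of three kinds. In mean-field limits the law solves a closed equation, whose periodic
solutions were studied by Scheutzow \cite{Sch}, Giacomin et al.\ \cite{GPPP}, and Lu\c con and
Poquet \cite{LP}. For the XY model with a constant drive, Maes and Shlosman \cite{MS} obtained
rotating states from the rotation symmetry and the equilibrium phase transition. Jahnel and
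K\"ulske \cite{JK} and Jahnel and K\"oppl \cite{JKo} designed long-range particle systems with
periodic laws, starting from ordered equilibrium states. Here we prescribe the local nonlinear
dynamics, keep the interaction summable, and have no formula for the periodic law.

We consider the following equation of the form (\ref{question}) on $\Z^d$, $d\ge1$:
\begin{equation}\label{eq}
du_x=b_x(u)\,dt+\eps\,dW_x,\qquad
b_x(u)=F(u_x)+\sum_{y\ne x}\frac{|y-x|^{\beta}}{|y-x|^{d+\alpha}}\,
\sigma\Big(\frac{\Theta(u_y)-\Theta(u_x)}{|y-x|^{\beta}}\Big).
\end{equation}
The $W_x$ are independent two-sided Brownian motions on the canonical space $(\Omega,\cF,P)$,
with Wiener shift $\theta_t$, and $\cF_t$ is generated by their increments before time $t$. For
small differences the sum is $\sigma'(0)$ times a discrete fractional Laplacian of order
$\alpha$ applied to $\Theta(u)$. The force between two sites saturates when their difference
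exceeds the order $|y-x|^\beta$. Assume

\medskip
\noindent{\bf Condition (L)} {\it $0\le\beta<\alpha$. The function $\sigma$ is smooth, odd and
bounded, $\sigma'>0$, and $|\sigma^{(n)}|\le C_n\sigma'$ for every $n\geq 2$.}

\medskip
\noindent An example is $\sigma=\tanh$. The interaction in (\ref{eq}) is bounded by
$S:=\|\sigma\|_\infty\sum_{y\neq0}|y|^{\beta-d-\alpha}$.

\medskip
\noindent{\bf Condition (P)} {\it $F$ and $\Theta$ are smooth, $F(u+1)=F(u)$,
$\Theta(u+1)=\Theta(u)+1$, $\Theta'>0$ and $\min F>S$.}

\medskip
\noindent The drift is unchanged when the same integer is added to all coordinates, so the
phase space is the cylinder $\R^{\Z^d}/\Z$. For $\eps=0$ there is a periodic orbit
$u_x=z(t)$ winding around the cylinder, where
\[
\dot z=F(z),\qquad z(0)=0,\qquad z(t+\tau_0)=z(t)+1,\qquad \tau_0=\int_0^1\frac{du}{F(u)} .
\]
The last condition will make a certain random walk transient. Let $e_1$ be the first
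coordinate vector.

\medskip
\noindent{\bf Condition (T)} {\it $\alpha<1$, $\beta>\alpha/2$, and}
\[
\kappa:=\frac{\max\,\Theta'(F+S)}{\min\,\Theta'(F-S)}\ <\
\kappa_0:=\frac{\int_{\R^d}(\log|e_1+y|)_+\,|y|^{-d-\alpha}\,dy}
{\int_{\R^d}(\log|e_1+y|)_-\,|y|^{-d-\alpha}\,dy}.
\]

\noindent We shall see that $\kappa_0>1$ for all $d\ge1$ and $\alpha<1$. Denote by
$u(t,s,\psi,\omega)$ the solution of (\ref{eq}) equal to $\psi$ at time $s$. On the cylinder,
the definition of \cite{FZZ,FZ} reads as follows.

\begin{defi}
A random periodic solution of period $\tau$ of (\ref{eq}) is a measurable map
$Y:\R\times\Omega\to\R^{\Z^d}$ such that, almost surely, for all $s\le t$,
\[
u(t,s,Y(s,\omega),\omega)=Y(t,\omega),\qquad Y(t+\tau,\omega)=Y(t,\theta_\tau\omega)+1 .
\]
It is adapted if $Y(t)$ is $\cF_t$-measurable for every $t$.
\end{defi}

Our main result, Theorem \ref{main}, says that under (L), (P) and (T), for small $\eps$,
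equation (\ref{eq}) has an adapted random periodic solution. It is within $O(\eps)$ of the orbit
of $z$, its minimal period is $\tau_0+O(\eps^2)$, and every solution with constant initial data
converges to one of its time translates. The conditions are stable under small smooth periodic
perturbations of $F$ and $\Theta$. They allow every positive $F$, if the oscillators are coupled
through their phases and $\|\sigma\|_\infty$ is small. They also allow $\Theta(u)=u$ and
$F=v+f$ with a large drive $v$. This is a driven Frenkel--Kontorova, or sine-Gordon, model with
convex long-range pair potentials, and for it the noise need not be small
(Corollary \ref{cor}). Theorem \ref{nogo} shows that the conclusion fails in finite volume, and
on $\Z$ for every $\alpha\ge1$. This agrees with the absence of periodic laws in
one-dimensional finite-range particle systems, due to Mountford \cite{Mou} and Ram\'{\i}rez and
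Varadhan \cite{RV}.

We do not settle the prediction of \cite{BGHJM,GMSB} for nearest-neighbour interactions in
$d\ge3$. Nor do we treat unbounded linear forces, or non-monotone forces such as
$\sin2\pi(u_y-u_x)$.

The difficulty is that the linearization of (\ref{eq}) contains the random potential $F'(u_x)$.
Its effect has to cancel exactly over arbitrarily long times. The reason for the cancellation
is invariance under time translation, which holds in law but not for a fixed noise. We use this
invariance by splitting the generator into its single-site parts and letting these second order
operators play the role of derivatives. This gives a differential Harnack inequality
(Theorem \ref{harnack}), whose proof does not use the long range of the interaction. It implies
that the averaged linear response is comparable to the law of a random walk with no potential.

Several classical ideas enter. The commutation argument is in the spirit of Bakry and \'Emery
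\cite{BE}, and the random walk is a non-equilibrium relative of the one of Helffer and
Sj\"ostrand \cite{HS}. We bound fluctuations by the collision time of two walks, as for directed
polymers \cite{Bol}, using power barriers for nonlocal Pucci operators as in Felmer and Quaas
\cite{FQ}. Pathwise convergence comes from a quantitative form of Liggett's coupling argument
\cite{Lig}.

\section{Local time shifts and random periodic solutions}

Conditions (L) and (P) are assumed throughout. The drift $b$ is bounded, and it is Lipschitz
under perturbations in $\ell^\infty$. So Picard iteration gives a unique solution of (\ref{eq})
for every initial value in $\R^{\Z^d}$. Each $b_x$ is continuous in the product topology. By
uniqueness and the Arzel\`a--Ascoli theorem, the solution is continuous in the initial value for
this topology.

We prove our estimates on the torus $\Lambda=\{-N,\dots,N\}^d$, with addition modulo $2N+1$ and
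with $|x|$ the Euclidean length of the representative in $\Lambda$. By the same compactness
argument, solutions on $\Lambda$ converge coordinatewise to solutions on $\Z^d$ as $N\to\infty$.
The convergence holds in every $L^p(\Omega)$, since the drift is bounded. Constants $c,C>0$ do
not depend on $N$, on $\eps$ or on time.

Write $b_x=F(u_x)+\sum_{y\ne x}\Gamma_{xy}(u_x,u_y)$, $\partial_x=\partial/\partial u_x$ and
$A_{xy}=\partial_yb_x$. Put $k_{xy}=A_{xy}+A_{yx}$ for $x\ne y$, and $k_{xx}=0$. For $x\ne y$ and
all partial derivatives of order $1\le n\le5$, our conditions give
\begin{equation}\label{structure}
\begin{gathered}
C_0^{-1}\le b_x\le C_0,\qquad 0\leq C_0^{-1}k_{xy}\le A_{xy},\qquad \sum_yk_{xy}\le C_0,\\
|F^{(n)}|\le C_0,\qquad |\partial^n\Gamma_{xy}|\le C_0k_{xy}.
\end{gathered}
\end{equation}
In particular the flow preserves the coordinatewise order. With $\nu=\eps^2/2$, the generator is
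\[
\cL=\sum_x\cL_x,\qquad \cL_x=b_x\partial_x+\nu\partial_x^2 .
\]
Fix a final time $t$ and a probability vector $\varpi$ on $\Lambda$. For $s\le t$ define
\[
U(s,u)=E\Big[\sum_x\varpi_xu_x(t)\,\Big|\,u(s)=u\Big],\qquad
q_x=\partial_xU\ge0,\qquad g_x=\cL_xU .
\]
Thus $q_x$ is the response to a displacement of site $x$, and $g_x$ is the response to an
advance of its time. We write $U_{xy}$, $U_{xyz}$ for higher derivatives. For fixed $N$, all
derivatives of $U$ of positive order are bounded in $u$, locally uniformly in $s$.

Brackets denote commutators, and a function inside a bracket stands for multiplication by it.
The operator $\cL_y\cL_x-[\cL_y,b_x]\partial_x$ is symmetric in $x$ and $y$, so
\begin{equation}\label{comm}
[\cL_y,\cL_x]=[\cL_y,b_x]\partial_x-[\cL_x,b_y]\partial_y,\qquad
[\cL_y,b_x]=A_{xy}b_y+\nu(\partial_yA_{xy})+2\nu A_{xy}\partial_y .
\end{equation}
Since $(\partial_s+\cL)U=0$, we obtain
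\begin{equation}\label{cons}
(\partial_s+\cL)q_x=-\sum_yA_{yx}q_y,\qquad
(\partial_s+\cL)g_x=\sum_y(j_{xy}-j_{yx}),\qquad j_{xy}:=[\cL_y,b_x]q_x .
\end{equation}
The second equation is a conservation law. The next theorem shows that its density $g$ is
comparable with $q$.

\begin{thm}[Differential Harnack inequality]\label{harnack}
There are $\eps_1>0$ and $K<\infty$, depending only on $C_0$, such that for $0<\eps\le\eps_1$,
all $s\le t$ and all $u,r\in\R^\Lambda$,
\begin{equation}\label{hess}
\Big|\sum_{x,y}U_{xy}\,r_xr_y\Big|\le K\sum_xq_xr_x^2 .
\end{equation}
\end{thm}

For the proof we describe a perturbation by local time shifts $\varphi\in\R^\Lambda$ and
displacements $r\in\R^\Lambda$. Let $\delta_{xy}=\varphi_y-\varphi_x$, and let $\mu\ge1$ be a
constant to be chosen. Define the following operators in the variable $u$:
\[
\sX=\sum_y(\varphi_y\cL_y+r_y\partial_y),\qquad
\sX^x=\sX-\varphi_x\cL=\sum_y(\delta_{xy}\cL_y+r_y\partial_y),
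\]
\[
\sB_x=[\sX^x,b_x]=\zeta_x+2\nu\sum_yA_{xy}\delta_{xy}\partial_y,\qquad
\sC_x=\sB_x-\mu r_x(b_x+\nu\partial_x)=\rho_x+\nu\sum_zm_{zx}\partial_z .
\]
Their coefficients are
\[
\zeta_x=\sum_y\big(\delta_{xy}\cL_yb_x+A_{xy}r_y\big),\qquad
\rho_x=\zeta_x-\mu b_xr_x,\qquad
m_{zx}=2A_{xz}\delta_{xz}-\mu r_x1_{z=x}.
\]
Along a solution $u$, let $(\varphi,r)$ solve the linear system
\begin{equation}\label{gauge}
d\varphi_x=\mu r_x\,ds,\qquad dr_x=\rho_x\,ds+\frac\eps2\sum_zm_{zx}\,dW_z .
\end{equation}
It converts displacements into time shifts at a rate of order $\mu$. The generator of
$(s,u,\varphi,r)$ is
\[
\cG=\partial_s+\cL+\sum_x\big(\mu r_x\partial_{\varphi_x}+\sC_x\partial_{r_x}\big)
+\frac12\sum_{x,y}n_{xy}\partial_{r_x}\partial_{r_y},\qquad
n_{xy}=\frac\nu2\sum_zm_{zx}m_{zy}.
\]
Consider the quadratic form in $(\varphi,r)$
\[
Q=\sX^2U+\sum_x\varphi_x\sB_xq_x .
\]
For $\varphi=0$ it is the Hessian in (\ref{hess}). The second term is chosen so that $\cG Q$
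depends on $\varphi$ only through its differences.

\begin{lem}\label{identity}
Let $\chi_{xy}=\sB_y(A_{xy}q_x)+\mu\nu r_yA_{xy}U_{xy}$. Then
\begin{equation}\label{GQ}
\cG Q=\sum_x\big([\sC_x,\sX^x]q_x+\mu r_x\sB_xq_x\big)
+\sum_{x,y}\big(n_{xy}U_{xy}-\delta_{xy}\chi_{xy}\big).
\end{equation}
\end{lem}

\pf By (\ref{comm}),
\[
[\sX,\cL]=\sum_x\sB_x\partial_x=\sum_x(\mu r_x\cL_x+\sC_x\partial_x).
\]
Hence $\cG(\sX U)=0$, and $\cG(\sX^2U)=[\cG,\sX]\sX U$. In this commutator, the terms without a
derivative in $r$ cancel by the same identity. The terms with two such derivatives vanish on
$\sX U$. As $\partial_{r_x}\sX U=q_x$, what remains is
\begin{equation}\label{GX2}
\cG(\sX^2U)=\sum_x[\sC_x,\sX]q_x+\sum_{x,y}n_{xy}U_{xy}.
\end{equation}
Next, $\partial_{\varphi_y}\sB_x=[\cL_y,b_x]-1_{y=x}[\cL,b_x]$ and
$\partial_{r_y}\sB_x=A_{xy}$. With (\ref{cons}) this gives
\[
\cG(\sB_xq_x)=[\cL,\sB_x-\mu r_xb_x]q_x-\sum_y\sB_x(A_{yx}q_y)
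+\sum_y\big(\mu r_yj_{xy}+\sC_y(A_{xy}q_x)\big).
\]
By (\ref{comm}), the summand in the last sum is $\chi_{xy}$. Since
$[\cL,\partial_x]=-\sum_yA_{yx}\partial_y$, the first term is
$[\cL,\sC_x]q_x-\mu\nu r_x\sum_yA_{yx}U_{xy}$. Therefore
\[
\cG(\varphi_x\sB_xq_x)=\mu r_x\sB_xq_x+\varphi_x[\cL,\sC_x]q_x
+\varphi_x\sum_y(\chi_{xy}-\chi_{yx}).
\]
Sum over $x$ and add (\ref{GX2}). \epf

Regard $k$ as a symmetric matrix, and put $\hat k_{xy}=k_{xy}+1_{x=y}$ and $\hat q=\hat kq$.
Define
\[
I_i=\sum_{x,y}(k^iq)_x\,k_{xy}\delta_{xy}^2,\qquad R_i=\sum_x(k^iq)_x\,r_x^2,\qquad
w_x=\sum_y\hat k_{xy}(\delta_{xy}^2+r_y^2),
\]
\[
D=\sum_x\hat q_xw_x=I_0+I_1+R_0+2R_1+R_2 .
\]

\begin{lem}\label{lyap}
One can choose $L$, $\mu$ and $\eps_1$, depending only on $C_0$, such that
\[
H=\sum_x(g_x\varphi_x^2+2q_x\varphi_xr_x)+L(R_0+R_1)+\mu^{-2/3}I_0
\]
has the following property for $\eps\le\eps_1$. At every $(s,u)$ at which
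\begin{equation}\label{boot}
|U_{xy}|\le\nu^{-1/2}(q_x+q_y),\qquad \nu|U_{xyy}|\le\nu^{-1/2}(\hat q_x+\hat q_y)
\qquad\text{for all }x,y,
\end{equation}
we have
\[
H\ge c\sum_xq_x(\varphi_x^2+w_x),\qquad \cG H\le-cD,\qquad |\cG Q|\le CD .
\]
\end{lem}

\pf Let $\Pi_{xyz}=\hat k_{xy}\hat k_{yz}(\delta_{xy}^2+\delta_{yz}^2+r_x^2+r_y^2+r_z^2)$. The
row sums of $\hat k$ are bounded, so
\begin{equation}\label{paths}
\sum_{x,y,z}\Pi_{xyz}\,q_x\le CD,\qquad
\nu\sum_{x,y,z}\Pi_{xyz}\,|U_{xz}|\le C\sqrt\nu\,D .
\end{equation}

We first estimate (\ref{GQ}), with constants that may depend on $\mu$. The coefficient $m_{zx}$
depends on $u$ only through $u_x$ and $u_z$, and $\delta_{xx}=0$. Hence
\begin{align*}
[\sX^x,\sC_x]={}&(\sX^x\rho_x)+2\nu\sum_{z\ne x}\delta_{xz}(\partial_z\rho_x)\partial_z
+\nu\sum_z(\sX^xm_{zx})\partial_z\\
&-\nu\sum_{y,z}m_{yx}\delta_{xz}A_{zy}\partial_z
+4\nu^2\sum_z\delta_{xz}^2(\partial_zA_{xz})\partial_z^2 .
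\end{align*}
By (\ref{structure}), $|A_{xy}|\le C\hat k_{xy}$ and $\zeta_x^2+(\partial_x\rho_x)^2\le Cw_x$,
while for $z\ne x$
\[
|\partial_z\rho_x|+|\partial_z^2\rho_x|\le C\sum_y\hat k_{xy}\hat k_{yz}(|\delta_{xy}|+|r_y|).
\]
Also $m_{zx}$ and its first two derivatives in $u$ are at most
$C\hat k_{xz}(|\delta_{xz}|+|r_x|)$. Since $\delta_{xz}=\delta_{xy}+\delta_{yz}$, the first four
terms of the commutator, applied to $q_x$ and summed over $x$, are bounded by multiples of the
sums in (\ref{paths}). The same is true of the sums of $r_x\sB_xq_x$, of $n_{xy}U_{xy}$, and of
\[
\delta_{xy}\chi_{xy}=\delta_{xy}\Big(\zeta_yA_{xy}q_x
+2\nu\sum_zA_{yz}\delta_{yz}\big((\partial_zA_{xy})q_x+A_{xy}U_{xz}\big)
+\mu\nu r_yA_{xy}U_{xy}\Big).
\]
By (\ref{boot}), the fifth term of the commutator contributes at most
$C\sqrt\nu\sum_{x,z} k_{xz}\delta_{xz}^2(\hat q_x+\hat q_z)\le C\sqrt\nu D$. Thus
$|\cG Q|\le C_\mu D$.

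We turn to $H$. Now $c,C$ are independent of $\mu$. Let $G$ be the first sum in $H$. By
(\ref{cons}),
\[
\cG(\varphi_xg_x+r_xq_x)
=\sum_y\big(\varphi_yj_{xy}+A_{xy}r_yq_x-\varphi_xj_{yx}-A_{yx}r_xq_y\big).
\]
Writing $G=2\sum_x\varphi_x(\varphi_xg_x+r_xq_x)-\sum_x\varphi_x^2g_x$, we find
\[
\cG G=2\mu R_0-\sum_{x,y}\big(\delta_{xy}^2\,j_{xy}+2\delta_{xy}A_{xy}r_yq_x\big),
\]
and $|j_{xy}-A_{xy}b_yq_x|\le C\sqrt\nu\,k_{xy}(q_x+q_y)$ for $x\ne y$.

Each of $R_0,R_1,I_0$ has the form $\sum_xq_xf_x$, with $f_x$ equal to $r_x^2$,
$\sum_yk_{xy}r_y^2$ and $\sum_yk_{xy}\delta_{xy}^2$ respectively. We have
\[
\cG\sum_xq_xf_x=\sum_xq_x\cG f_x-\sum_{x,y}A_{yx}q_yf_x
+\nu\sum_{x,z}U_{xz}\Big(2\partial_zf_x+\sum_ym_{zy}\partial_{r_y}f_x\Big).
\]
The last term is at most $C_\mu\sqrt\nu D$ by (\ref{boot}) and (\ref{paths}). The middle term is
at most $C\sum q_xf_x-c\sum(kq)_xf_x$. In the first term, the parts of $\cG f_x$ containing
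$\nu m$ or $n$ contribute at most $C_\mu\nu D$. For the other parts we use
$|\cL k_{xy}|\le Ck_{xy}$ and $2r_y\rho_y\le-c\mu r_y^2+Cw_y/\mu$. So, up to errors
$C_\mu\sqrt\nu D$,
\begin{align*}
\cG G&\le-cI_0+2\mu R_0+CR_1,\\
\cG R_0&\le(C-c\mu)R_0+CD/\mu,\\
\cG R_1&\le(C-c\mu)R_1-cR_2+CD/\mu,\\
\cG I_0&\le-cI_1+CI_0+C\mu\sqrt{I_0(R_0+R_1)} .
\end{align*}
For small $\nu$, (\ref{boot}) gives $g_x\ge q_x/(2C_0)$. Fix $L$ so large that $cL\ge4$ and
$G+LR_0\ge c\sum q_x(\varphi_x^2+r_x^2)$. By Young's inequality, for all large $\mu$,
\[
\cG H\le\big(-c\mu^{-2/3}+CL\mu^{-1}+C_\mu\sqrt\nu\big)D .
\]
It remains to fix $\mu$ large and then $\eps_1$ small. \epf

\noindent{\bf Proof of Theorem \ref{harnack}:} As $U$ is linear in $\varpi$, we may assume
$\min\varpi>0$. Then $q_x\ge e^{-C(t-s)}\min\varpi$. Let $M(s)$ be the smallest number which can
replace $\nu^{-1/2}$ in (\ref{boot}) for all $u$. The lower bound on $q$ and the boundedness of
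the derivatives of $U$ show that $M$ is continuous. Also $M(t)=0$. Suppose that
$M\le\nu^{-1/2}$ on $[s_0,t]$. We prove (\ref{hess}) and $M\le C$ on this interval, with
constants depending only on $C_0$. For small $\nu$ the theorem then follows by continuity.

At time $t$ we have $Q=\sum_x\varpi_x(\varphi_x^2\cL b_x+2\varphi_x\zeta_x)$, so $|Q|\le CH$.
By Lemma \ref{lyap}, for a large constant $K_1$, the processes $K_1H\pm Q$ are supermartingales
along (\ref{gauge}), with nonnegative terminal values. There is no problem of integrability, as
(\ref{gauge}) is linear with bounded coefficients. The starting point is arbitrary, so
\begin{equation}\label{QH}
|Q|\le K_1H\qquad\text{on }[s_0,t].
\end{equation}
For $\varphi=0$ this bounds the Hessian by $C(R_0+R_1)$. To remove $R_1$, let $r$ now solve the
ordinary linearized equation $\dot r=Ar$ from time $s$. The drift of $\sum U_{xy}r_xr_y$ is
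$-\sum q_x(\partial_y\partial_zb_x)r_yr_z$, whose modulus is at most $C(R_0+R_1)$. The drift of
$R_0$ is
\[
-\sum_{x\ne y}A_{xy}q_x(r_y-r_x)^2+\sum_{x,y}A_{xy}q_xr_x^2\le CR_0-cR_1 .
\]
Hence $E\int_s^{(s+1)\wedge t}(R_0+R_1)\,ds'\le CR_0(s)$. If $t\le s+1$, we get (\ref{hess})
because the Hessian vanishes at time $t$. Otherwise we apply (\ref{QH}) at a time
$s'\in[s,s+1]$ and average over $s'$. In particular $|U_{xy}|\le K\sqrt{q_xq_y}$.

Finally take $\varphi=1_{\{y\}}$ and $r=\pm1_{\{x\}}$ in (\ref{QH}). The two values of $Q$ differ
by $4(\cL_yq_x+A_{yx}q_y)$, and $H\le C(\hat q_x+\hat q_y)$. Since
$\cL_yq_x=b_yU_{xy}+\nu U_{xyy}$, we obtain $\nu|U_{xyy}|\le C(\hat q_x+\hat q_y)$. Thus
$M\le C$. \epf

From now on $\eps\le\eps_1\le 1$, and we decrease $\eps_1$ so that $K\nu\le1/(2C_0)$. Then
$g_x=(b_x+O(\nu))q_x$ is comparable with $q_x$. Since
$\sum_xg_x=\cL U=E[\sum_x\varpi_xb_x(u(t))\,|\,u(s)=u]$, we get
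\begin{equation}\label{mass}
c\le\sum_xq_x(s,u)\le C\qquad\text{for all }s\le t\text{ and all }u .
\end{equation}

\begin{thm}[Random walk representation]\label{walk}
There are rates
\begin{equation}\label{rates}
c_{xy}(s,u)=A_{xy}\,\frac{b_y}{b_x}\,(1+O(\nu))\geq 0,\qquad x\ne y,
\end{equation}
with the following property. Given a solution $u$, let $\xi$ be the random walk with initial law
$\varpi$ which jumps from $x$ to $y$ at time $v$ with rate $c_{xy}(t-v,u(t-v))$. Denote by
$\mathbf P$ its law for fixed $\omega$. Then
\begin{equation}\label{rep}
q_y(s,u(s))\le C\,E\big[\mathbf P(\xi_{t-s}=y)\,\big|\,\cF_s\big].
\end{equation}
\end{thm}

\pf By Theorem \ref{harnack}, $U_{xy}=\lambda_{xy}(q_x+q_y)$ with $\lambda$ symmetric and
$|\lambda_{xy}|\le K$. For $s<t$ we have $q_x>0$. Put
\[
c_{xy}=\frac{q_x}{g_x}\big(\cL_yb_x+2\nu(A_{xy}-A_{yx})\lambda_{xy}\big).
\]
Then (\ref{rates}) holds, after decreasing $\eps_1$ if necessary, and
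$j_{xy}-j_{yx}=c_{xy}g_x-c_{yx}g_y$. Let $\psi$ solve
$\dot\psi_x=\sum_zc_{xz}(\psi_z-\psi_x)$ with $\psi(s)=1_{\{y\}}$. This process is adapted, and
$\sum_x\psi_xg_x$ is a bounded martingale by (\ref{cons}). Hence
\[
g_y(s,u(s))=E\Big[\sum_x\varpi_xb_x(u(t))\psi_x(t)\,\Big|\,\cF_s\Big].
\]
Finally, $\sum_x\varpi_x\psi_x(t)=\mathbf P(\xi_{t-s}=y)$ by Kolmogorov's equation. \epf

The rates are at most $C|x-y|^{-d-\alpha}$. Applying the generator of the walk to
$\min(1,|x|/\ell)$, we see that for every $\omega$ and $\ell\ge2$,
\begin{equation}\label{tail}
\mathbf P\Big(\sup_{v\le T}|\xi_v|\ge\ell\Big)\le\frac{\mathbf E|\xi_0|}{\ell}+
\begin{cases}CT\ell^{-\alpha},&\alpha<1,\\ CT\ell^{-1}\log\ell,&\alpha\ge1.\end{cases}
\end{equation}

We can now state the main result.

\begin{thm}\label{main}
Assume Conditions (L), (P) and (T). There is $\eps_0>0$, depending only on $C_0$ and on a lower
bound for $\kappa_0/\kappa-1$, and there is $\varrho>0$, such that the following hold for
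$0<\eps\le\eps_0$.
\begin{enumerate}
\item[(i)] Equation (\ref{eq}) on $\Z^d$ has an adapted random periodic solution $Y$ of some
period $\tau$. Its law is invariant under the translations of $\Z^d$.
\item[(ii)] $|\tau-\tau_0|\le C\eps^2$, and
$\sup_{0\le t\le\tau}\|Y_x(t)-z(t)\|_{L^p(\Omega)}\le C_p\,\eps$ for every $p<\infty$.
\item[(iii)] The laws of $Y(t)$ on the cylinder, $0\le t<\tau$, are mutually singular. In
particular $\tau$ is the minimal period.
\item[(iv)] For every constant initial value $a\in\R$ there is a deterministic $s_a\in\R$ such
that
\[
E\big|u_x(t,0,a,\cdot)-Y_x(t+s_a,\theta_{-s_a}\cdot)\big|\le Ct^{-\varrho},
\qquad t\ge1,\ x\in\Z^d .
\]
\end{enumerate}
\end{thm}

We prepare the proof by three lemmas. Fix $\kappa_1=\sqrt{\kappa\kappa_0}$. By (\ref{rates}),
\[
|x-y|^{d+\alpha}\,b_xc_{xy}
=\sigma'\Big(\frac{\Theta(u_y)-\Theta(u_x)}{|y-x|^\beta}\Big)\,\Theta'(u_y)\,b_y\,(1+O(\nu)).
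\]
So we can choose $\eps_0\le\eps_1$, and then $\eta,\lambda>0$, such that
\begin{equation}\label{contrast}
\lambda\le|x-y|^{d+\alpha}\,b_xc_{xy}\le\lambda\kappa_1
\qquad\text{whenever }|u_y-u_x|\le\eta|y-x|^\beta .
\end{equation}
No further restriction on $\eps$ will be made. The first lemma gives a Lyapunov function for
such rates.

\begin{lem}\label{barrier}
Let $\gamma>0$ be small enough, and let $C_1<\infty$. There are $\delta,c,\ell_0>0$ with the
following property. Let $\ell\ge\ell_0$ and $V(x)=\min(1,(\ell/|x|)^{\gamma})$. If
$0\le a(y)\le C_1$ for all $y$, and $1\le a(y)\le\kappa_1$ for $|y|\ge\delta\ell$, then
\[
\sum_{y\in\Z^d\setminus\{0\}}a(y)\,\frac{V(x+y)-V(x)}{|y|^{d+\alpha}}
\le-c\,\ell^{-\alpha}V(x)^{1+\alpha/\gamma},\qquad x\in\Z^d .
\]
\end{lem}

\pf Let $\Psi(v)=\kappa_1v_+-v_-$, $n=\max(1,|x|/\ell)$ and $x'=x/(n\ell)$. Then
$V(x)=n^{-\gamma}$ and
\[
V(x+y)-V(x)=n^{-\gamma}f\big(y/(n\ell)\big),\qquad f(y)=\min(n^\gamma,|x'+y|^{-\gamma})-1 .
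\]
We claim that $\int_{\R^d}\Psi(f)|y|^{-d-\alpha}dy\le-c$. If $n=1$, then $f\le0$, and
$f\le2^{-\gamma}-1$ for $|y|\ge3$. If $n>1$, then $|x'|=1$ and $f\le|x'+y|^{-\gamma}-1$. By
dominated convergence,
\[
\lim_{\gamma\to0}\frac1\gamma\int\frac{\Psi(|e_1+y|^{-\gamma}-1)}{|y|^{d+\alpha}}\,dy
=\int\frac{\kappa_1(\log|e_1+y|)_--(\log|e_1+y|)_+}{|y|^{d+\alpha}}\,dy<0 .
\]
This proves the claim for small $\gamma$.

We have $|f(y)|\le C|y|$ for $|y|\le1/2$. So for $\delta\le1/2$ the sum in the lemma, multiplied
by $\ell^\alpha n^{\alpha+\gamma}$, is at most $C\delta^{1-\alpha}$ plus the Riemann sum of
$\Psi(f)|y|^{-d-\alpha}$ with mesh $1/(n\ell)$. The error of this Riemann sum tends to zero as
$\ell\to\infty$, uniformly in $x$. Indeed, the singularity at $0$ is at most
$C|y|^{1-d-\alpha}$. When $n>1$ the singularity at $-x'$ is at most $C|x'+y|^{-\gamma}$, and the
grid points nearest to it contribute $O(n^\gamma(n\ell)^{-d})$. Elsewhere the functions $f$ are
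uniformly bounded and Lipschitz. Take $\delta$ small and $\ell_0$ large. \epf

Fix $\gamma\le\alpha$ as in the lemma and so small that $\alpha+\gamma<2\beta$. Call a solution
{\it flat} if it starts from a deterministic constant configuration. For a flat solution, write
$\bar u(t)=Eu_x(t)$ and $\tilde u=u-\bar u$. Let $B_R=\{x:|x|\le R\}$. In the next two lemmas,
$N$ is large depending on the times and radii involved.

\begin{lem}\label{fluct}
For every flat solution, every $t$ after its starting time, every $R\ge0$ and $p<\infty$,
\begin{equation}\label{avg}
\Big\|\frac1{|B_R|}\sum_{x\in B_R}\tilde u_x(t)\Big\|_{L^p(\Omega)}
\le C_p\,\eps\,(1+R)^{-\gamma/4}.
\end{equation}
\end{lem}

\pf Let the solution start at time $0$, and let $p$ be large. Fix a horizon $t_*\ge t$ and put
$M=\sup_{s\le t_*}\|\tilde u_0(s)\|_p<\infty$. Take $\varpi$ uniform on $B_R$. The average in
(\ref{avg}) equals $\eps\sum_y\int_0^tq_y(s,u(s))\,dW_y$. Let $\xi,\xi'$ be independent copies of
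the walk, for the same $\omega$. By (\ref{rep}) and Jensen's inequality,
\[
\sum_yq_y(s,u(s))^2\le C\,E\big[\mathbf P(\xi_{t-s}=\xi'_{t-s})\,\big|\,\cF_s\big].
\]
The dual form of Doob's inequality says that
$\|\int E[f_s|\cF_s]\,ds\|_{p/2}\le\frac p2\|\int f_s\,ds\|_{p/2}$ for $f\ge0$. Together with the
Burkholder--Davis--Gundy inequality, it bounds the left side of (\ref{avg}) by
\begin{equation}\label{collision}
C_p\,\eps\,\Big\|\int_0^t\mathbf P(\xi_v=\xi'_v)\,dv\Big\|_{p/2}^{1/2}.
\end{equation}

Let $T_0=(2+R)^\alpha$. We split $[0,t]$ into its intersections with $[0,T_0]$ and with
$[T,2T]$, $T=2^jT_0$. For each such $T$, let $R_T=T^{3/\alpha}$, and let $h_T$ be the maximum of
$|\tilde u_x(s)|$ over $|x|\le2R_T$ and $(t-2T)_+\le s\le t$. On a unit time interval,
$\tilde u_x$ varies by at most a constant plus the oscillation of $W_x$. So
\begin{equation}\label{hT}
\|h_T\|_p\le C_p\,T^{(1+3d/\alpha)/p}(1+M).
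\end{equation}
Fix $\omega$ and put $\ell=\ell_0+\delta^{-1}(2h_T/\eta)^{1/\beta}$. Kill the pair of walks when
one of them leaves $B_{R_T}$. By (\ref{tail}), this happens before time $2T$ with probability at
most $CT^{-2}$. Before the killing, jumps with length between $\delta\ell$ and $R_T$ satisfy
(\ref{contrast}). Changing the rates of longer jumps changes the drift of $V(\xi-\xi')$ by at
most $CT^{-3}$. Let $J(v)=\mathbf E[V(\xi_v-\xi'_v);\text{ alive}]$. Lemma \ref{barrier}, applied
to the jumps of each walk, gives
\[
J'\le-c\ell^{-\alpha}\,\mathbf E\big[V(\xi_v-\xi'_v)^{1+\alpha/\gamma};\text{ alive}\big]+CT^{-3}
\le-c\ell^{-\alpha}J^{1+\alpha/\gamma}+CT^{-3}.
\]
The second inequality implies $J(T)\le C\ell^\gamma T^{-\gamma/\alpha}$. Since $V(0)=1$,
integration of the first one yields
\[
\int_{[T,2T]\cap[0,t]}\mathbf P(\xi_v=\xi'_v)\,dv\le C\ell^{\alpha+\gamma}T^{-\gamma/\alpha}
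\le C(1+h_T)^{(\alpha+\gamma)/\beta}\,T^{-\gamma/\alpha}.
\]
The same bound with $T=T_0$ holds for $[0,T_0]$, because $J(0)\le C\ell^\gamma(1+R)^{-\gamma}$.

Put $\vartheta=(\alpha+\gamma)/(2\beta)<1$. For large $p$, we can sum over $T$ by (\ref{hT}), and
(\ref{collision}) is at most $C_p\,\eps\,(1+M)^\vartheta(1+R)^{-\gamma/4}$. Taking $R=0$ and the
supremum over $t\le t_*$, we get $M\le C_p(1+M)^\vartheta$. Hence $M$ is bounded independently
of $t_*$, and (\ref{avg}) follows. \epf

The third lemma says that an order between the means of two solutions forces an approximate
order between the solutions themselves. Put $\varrho=\gamma/32$.

\begin{lem}\label{order}
Let $T\ge1$, and let $u,u'$ be flat solutions with the same noise, both started no later than
$t-T$. Suppose that $I=\{s\in[t-T,t]:\bar u(s)\le\bar u'(s)+T^{-\varrho}\}$ has Lebesgue measure
at least $T/10$. Then
\begin{equation}\label{ordered}
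E\big(u_0(t)-u'_0(t)\big)_+\le CT^{-\varrho}.
\end{equation}
\end{lem}

\pf For bounded $T$ this follows from Lemma \ref{fluct} and the boundedness of the drift, so let
$T$ be large. Put $\Delta=T^{-\varrho}$. By (\ref{mass}), we can raise the initial constant of
$u'$ so that its mean increases by between $2\Delta$ and $C\Delta$ at all times. By order
preservation this changes $u'_0(t)$ by at most $C\Delta$ in $L^1$. So we keep the set $I$ and
assume that $\bar u'\ge\bar u+\Delta$ on it.

Take $\varpi=1_{\{0\}}$. For $n=0,1,2,\dots$ define
\[
u^n=u'\vee(u-n),\qquad \Lambda_n=\{x:u_x-n>u'_x\},\qquad
D_n(s)=E\big[U(s,u^n(s))-U(s,u'(s))\big].
\]
Then $D_n\ge D_{n+1}\ge0$, and $D_0(t)$ is the left side of (\ref{ordered}). Both $u-n$ and $u'$
solve the equation, and $u^n_x-\eps W_x$ is the maximum of two $C^1$ functions. Hence
$du^n_x=(b_x(u^n)-f^n_x)\,ds+\eps\,dW_x$, where
\[
f^n_x=b_x(u^n)-b_x(u-n)\quad\text{on }\Lambda_n,\qquad
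f^n_x=b_x(u^n)-b_x(u')\quad\text{off }\Lambda_n .
\]
As $b_x$ increases in the other coordinates, $f^n\ge0$. By It\^o's formula,
\begin{equation}\label{Dn}
-D_n'(s)=E\sum_xq_x(s,u^n)f^n_x\ge0 .
\end{equation}

First we bound $D_n$ at the time $s_0=\min I$. There
$u^n-u'\le(|\tilde u|+|\tilde u'|-n)_+$. By (\ref{rep}) and (\ref{tail}),
\begin{equation}\label{qtail}
\sum_{|x|\ge\ell}q_x(s,\cdot)\le C\min(1,T\ell^{-\alpha}),\qquad t-T\le s\le t,
\end{equation}
for every configuration. Split the lattice into dyadic shells and use Lemma \ref{fluct} with
large $p$. This gives
\begin{equation}\label{start}
\sum_nD_n(s_0)\le C\sum_{j\ge0}\min(1,T2^{-j\alpha})\,
E\max_{|x|\le2^j}\big(1+|\tilde u_x|+|\tilde u'_x|\big)^2\le CT^{1/8}.
\end{equation}

Next we bound $f^n$ from below at a time $s\in I$. Let $R=T^{1/4}$, so that
$R^{-\gamma/4}=\Delta^2$ and $\Delta^{-1}\le R^\beta$. Let $\Omega_s$ be the event that, for all
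$|x|\le T^{3/\alpha}+5R$, we have $|\tilde u_x|,|\tilde u'_x|\le\Delta^{-1}$ and the averages of
$\tilde u$ and $\tilde u'$ over $x+B_R$ have modulus at most $\Delta/4$. By Lemma \ref{fluct}
with large $p$, $P(\Omega_s^c)\le CT^{-2}$.

On $\Omega_s$, take $x\in\Lambda_n$ with $|x|\le T^{3/\alpha}$, and let
$B=x+\lceil2R\rceil e_1+B_R$. For $y\in B$ we have $R\le|y-x|\le4R$ and
$|u_y-u_x|\le2R^\beta$. Also $u^n_y-(u_y-n)\ge(u'_y-u_y)_+$. Since $\sigma'$ is bounded below on
compact sets,
\[
f^n_x\ge cR^{-d-\alpha}\sum_{y\in B}\min\big(1,(u'_y-u_y)_+\big).
\]
Let $m=\bar u'-\bar u\ge\Delta$. On $B$, the function $u'-u$ has average at least $m/2$ and
maximum at most $m+2\Delta^{-1}$. Therefore
\begin{equation}\label{defect}
f^n_x\ge cR^{-\alpha}\frac{m}{1+m+2\Delta^{-1}}\ge cR^{-\alpha}\Delta^2\ge cT^{-1/2}.
\end{equation}

The vector $u^n-u^{n+1}$ has entries in $[0,1]$ and is supported in $\Lambda_n$. By the bilinear
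form of (\ref{hess}), the sum $\sum_{x\in\Lambda_n}q_x$ changes by a factor at most $e^K$ along
the segment from $u^n$ to $u^{n+1}$. So (\ref{Dn}), (\ref{qtail}) and (\ref{defect}) give, for
almost every $s\in I$,
\[
D_n(s)-D_{n+1}(s)\le e^KE\sum_{x\in\Lambda_n}q_x(s,u^n)\le-CT^{1/2}D_n'(s)+CT^{-2}.
\]
Sum over $n<\lceil T\rceil$ and integrate over $I$. We have $D_0(s)\ge D_0(t)$, and
$D_{\lceil T\rceil}(s)\le CT^{-7/8}$ by (\ref{Dn}) and (\ref{start}). Hence
$|I|\,(D_0(t)-CT^{-7/8})\le CT^{5/8}$, and $D_0(t)\le CT^{-3/8}\le C\Delta$. \epf

\noindent{\bf Proof of Theorem \ref{main}:} Let $N\to\infty$. Lemma \ref{fluct} holds on $\Z^d$.
By Fatou's lemma, (\ref{ordered}) holds on $\Z^d$ whenever
\begin{equation}\label{eighth}
\big|\{s\in[t-T,t]:\bar u(s)\le\bar u'(s)\}\big|\ge T/8 .
\end{equation}
For the same reason this statement extends to $L^1$ limits of flat solutions. One of the pairs
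$(u,u')$ and $(u',u)$ always satisfies (\ref{eighth}). So any two flat solutions started no later
than $t-T$ satisfy
\begin{equation}\label{cauchy}
E|u_x(t)-u'_x(t)|\le|\bar u(t)-\bar u'(t)|+CT^{-\varrho}.
\end{equation}

By (\ref{mass}), the mean of a flat solution at a given time is an increasing bi-Lipschitz
function of its initial constant. For $s<t$ and $h\in\R$, let $Z^s(t,h)$ be the value at time $t$
of the flat solution which starts at time $s$ and has mean $h$ at time $t$. By (\ref{cauchy}),
the limit
\[
Z(t,h)=\lim_{s\to-\infty}Z^s(t,h)
\]
exists coordinatewise in $L^1$. It is $\cF_t$-measurable, commutes with lattice translations,
has mean $h$ and satisfies (\ref{avg}). Moreover, almost surely,
\begin{equation}\label{circle}
Z(t,h+1)=Z(t,h)+1,\qquad Z(t,h)(\omega)=Z(0,h)(\theta_t\omega).
\end{equation}
By order preservation, $E|Z^s_x(t,h)-Z^s_x(t,h')|=|h-h'|$, and the same holds for $Z$.

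Let $t'>t$. The flow takes $Z^s(t,h)$ to $Z^s(t',h_s)$ for some deterministic $h_s$. By
continuity of the flow and boundedness of the drift, these images converge in $L^1$ as
$s\to-\infty$. So $h_s$ converges to some $h'$, and the flow takes $Z(t,h)$ to $Z(t',h')$. Taking
expectations in (\ref{eq}), we see that the mean moves by the autonomous scalar equation
\[
\dot h=\Phi(h),\qquad \Phi(h):=E\,b_0(Z(0,h)).
\]
The function $\Phi$ is Lipschitz, $1$-periodic and bounded below by $1/C_0$. Let $h(t)$ be the
solution with $h(0)=0$, and let $\tau=\int_0^1dh/\Phi(h)$. Then $h(t+\tau)=h(t)+1$. With
$Z_*=Z(0,0)$, (\ref{circle}) gives
\[
u(\tau,0,Z_*(\omega),\omega)=Z_*(\theta_\tau\omega)+1
\]
on a set of full measure, which we may take $\theta_\tau$-invariant. Define
\[
Y(t,\omega)=u\big(t,n\tau,Z_*(\theta_{n\tau}\omega)+n,\omega\big),\qquad
n\tau\le t<(n+1)\tau,\quad n\in\Z .
\]
This is an adapted random periodic solution, and $Y(t)=Z(t,h(t))$ almost surely for each $t$.
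This proves (i).

Since $\sigma$ is odd and the law of $Z(0,h)$ is translation invariant, the interaction terms
with $y$ and $-y$ cancel in $\Phi$. So $\Phi(h)=EF(Z_0(0,h))=F(h)+O(\eps^2)$, by Taylor's formula
and (\ref{avg}). Hence $\tau=\tau_0+O(\eps^2)$ and $h=z+O(\eps^2)$ on $[0,\tau]$. With (\ref{avg})
this gives (ii).

By (\ref{avg}) and the Borel--Cantelli lemma, the averages of $Y(t)$ over $B_n$ converge almost
surely to $h(t)$. The limit of these averages modulo $1$ is a measurable function on the
cylinder, and $h$ is a bijection from $[0,\tau)$ to $[0,1)$. This gives (iii).

For (iv), let $u=u(\cdot,0,a,\cdot)$ and $Y^m(t)=Z(t,h(t+m))=Y(t+m,\theta_{-m}\cdot)$. Each $Y^m$
is an $L^1$ limit of flat solutions, and $E|Y^m_x(t)-Y^{m'}_x(t)|\le C|m-m'|$. Define $m(t)$ by
$\bar u(t)=h(t+m(t))$, and let $m_j$ be a median of $m(\cdot)$ on $[2^{j-1},2^j]$. For
$2^j\le t\le2^{j+1}$, both pairs $(u,Y^{m_j})$ and $(Y^{m_j},u)$ satisfy (\ref{eighth}) with
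$T=t$. Hence
\[
E|u_x(t)-Y^{m_j}_x(t)|\le C2^{-j\varrho},\qquad |m(t)-m_j|\le C2^{-j\varrho}.
\]
It follows that $|m_{j+1}-m_j|\le C2^{-j\varrho}$, and (iv) holds with $s_a=\lim m_j$. \epf

We now check Condition (T) in the two cases mentioned in the introduction.

\begin{cor}\label{cor}
Let $d\ge1$, $0<\alpha<1$ and $\alpha/2<\beta<\alpha$, and assume Condition (L).
\begin{enumerate}
\item[(a)] Let $F$ be any smooth, positive, $1$-periodic function, and let
$\Theta(u)=\tau_0^{-1}\int_0^udv/F(v)$ be its phase. If $\|\sigma\|_\infty$ is small enough, then
Theorem \ref{main} applies. There is no restriction on the linear coupling strength
$\sigma'(0)$.
\item[(b)] Let $\Theta(u)=u$ and $F=v+f$, with $f$ smooth and $1$-periodic. For every $\eps>0$,
conclusions (i), (iii) and (iv) of Theorem \ref{main} hold for all sufficiently large $v$.
\end{enumerate}
\end{cor}

\pf We first show that $\kappa_0>1$, that is,
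$\int\log|e_1+y|\,|y|^{-d-\alpha}dy>0$. For $d\ge2$ the function $\log|\cdot|$ is subharmonic.
So its means over spheres centred at $e_1$ are nonnegative, and they are positive for large
radii. For $d=1$, substitute $1/r$ for $r$ on $(1,\infty)$ and expand the logarithm:
\[
\int_0^\infty\frac{\log|1-r^2|}{r^{1+\alpha}}\,dr
=\frac2{\alpha^2}-\sum_{n\ge1}\frac4{4n^2-\alpha^2}>2-\sum_{n\ge1}\frac4{4n^2-1}=0 .
\]
In case (a), $\kappa=(\min F+S)/(\min F-S)$, which tends to $1$ as $S\to0$. In case (b), use
$vt$ as the time variable. This replaces $(F,\sigma,\eps)$ by $(1+f/v,\sigma/v,\eps/\sqrt v)$. As
$v\to\infty$, the constant $C_0$ in (\ref{structure}) stays bounded and $\kappa\to1$. So $\eps_0$
stays bounded below, and $\eps/\sqrt v\le\eps_0$ for large $v$. \epf

Finally we show that infinite volume is necessary, and that on $\Z$ the restriction $\alpha<1$
cannot be removed.

\begin{thm}\label{nogo}
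Assume Conditions (L) and (P), and let $0<\eps\le\eps_1$. Start the solution at time $0$ from any
deterministic configuration. On a finite torus $\Lambda$,
\[
{\rm Var}\,u_0(t)\ge c\,\eps^2\,t/|\Lambda| .
\]
On $\Z$, if $\alpha\ge1$, then
\[
{\rm Var}\,u_0(t)\ge c\,\eps^2\log\log t,\qquad t\ge3 .
\]
In both cases there is no adapted random periodic solution with finite second moments.
\end{thm}

\pf On a torus, with $\varpi=1_{\{0\}}$, we have
${\rm Var}\,u_0(t)=\eps^2E\int_0^t\sum_xq_x^2\,ds$. The first bound follows from (\ref{mass}) and
the Cauchy--Schwarz inequality.

Let $d=1$ and $\alpha\ge1$, and put $\ell(s)=C'(2+t-s)\log(2+t-s)$. If $C'$ is large, then
(\ref{mass}), (\ref{rep}) and (\ref{tail}) give $\sum_{|x|\le\ell(s)}q_x(s,\cdot)\ge c$. Hence
$\sum_xq_x^2\ge c/\ell(s)$. Integrate over $s$ and let $N\to\infty$.

If $Y$ were an adapted random periodic solution with finite second moments, then
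${\rm Var}\,Y_0(n\tau)$ would not depend on $n$. But it is at least
$E\,{\rm Var}(Y_0(n\tau)\,|\,\cF_0)$, which tends to infinity. \epf

\end{document}
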